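\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corol}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{{\bf R}}
\newcommand{\Ob}{{\cal O}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\eproof}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Boundary stabilization of waves in fractal domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent
{\bf Abstract.} We consider the wave equation in a bounded non-tangentially accessible domain, damped by a measure carried by the boundary. The boundary may have non-integer dimension and no tangent planes. For non-trapping metrics and obstacles, and also under mild trapping, we bound the resolvent on the real axis by an explicit power of the frequency times a power of its logarithm. This gives polynomial decay of the energy in fractal domains such as the Koch snowflake, and stretched exponential decay in chord-arc domains. The power is optimal in the class of measures considered.

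\section{Introduction and statement of results}

Let $\Omega\subset\R^n$, $n\ge2$, be a bounded domain with boundary $\Gamma$. We suppose that $\Omega$ is non-tangentially accessible (NTA) in the sense of \cite{JK}. This means two things. First, for $x\in\Gamma$ and small $r$, each of the sets $B(x,r)\cap\Omega$ and $B(x,r)\setminus\overline\Omega$ contains a ball of radius $cr$. Second, two points of $\Omega$ at distance at least $\rho$ from $\Gamma$ and at most $N\rho$ from each other can be joined by a Harnack chain of balls whose length is bounded in terms of $N$.

Let $\mu$ be a finite measure with support $\Gamma$. We suppose that, for $x\in\Gamma$ and $0<\rho\le r\le{\rm diam}\,\Omega$,
\begin{equation}\label{doub}
\mu(B(x,2r))\le C\mu(B(x,r)),\qquad \mu(B(x,\rho))\le C(\rho/r)^{s}\mu(B(x,r)),
\end{equation}
with some $s>n-2$, and that
\begin{equation}\label{dim}
C^{-1}r^{n-1+\sigma}\le\mu(B(x,r))\le Cr^{n-1-\sigma}
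\end{equation}
with some $\sigma\ge0$. The main example is an Ahlfors regular boundary of dimension $d\in[n-1,n)$, with $\mu$ the $d$-dimensional Hausdorff measure multiplied by a coefficient bounded above and below. In that case
$$\sigma=d-n+1.$$
The case $d=n-1$ is that of chord-arc domains. For the Koch snowflake, $\sigma=\log(4/3)/\log3$.

Let $g$ be a smooth Riemannian metric on $\R^n$, Euclidean outside a compact set. Let $\Ob$ be a possibly empty open set with smooth boundary such that $\overline\Ob\subset\Omega$ and $X=\Omega\setminus\overline\Ob$ is connected. We study the problem
\begin{equation}\label{wave}
\left\{\begin{array}{ll}
(\partial_t^2-\Delta_g)u=0&\mbox{in }X\times(0,+\infty),\\
u=0&\mbox{on }\partial\Ob\times(0,+\infty),\\
\partial_\nu u+\partial_tu=0&\mbox{on }\Gamma\times(0,+\infty),\\
u(0)=u_0,\quad\partial_tu(0)=u_1.
\end{array}\right.
\end{equation}
Here $\partial_\nu u$ is the density with respect to $\mu$ of the boundary term in Green's formula, so no normal vector is needed.

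We write $\langle\cdot,\cdot\rangle$, $\|\cdot\|$ for the scalar product and the norm of $L^2(X,dV_g)$, and $\langle\cdot,\cdot\rangle_\mu$, $\|\cdot\|_\mu$ for those of $L^2(\Gamma,\mu)$. Put ${\cal V}=\{u\in H^1(X):u|_{\partial\Ob}=0\}$. Under our assumptions $C_0^\infty(\R^n)$ is dense in $H^1(\Omega)$, and both the embedding $H^1(\Omega)\to L^2(\Omega)$ and the trace $H^1(\Omega)\to L^2(\Gamma,\mu)$ are compact \cite[Theorem 2.1]{DDEMM}. The stationary problem associated with (\ref{wave}) is the impedance problem: given $f\in L^2(X)$ and $w\in L^2(\Gamma,\mu)$, find $u\in{\cal V}$ such that
\begin{equation}\label{imp}
a_\lambda(u,\varphi):=\langle\nabla u,\nabla\varphi\rangle-\lambda^2\langle u,\varphi\rangle+i\lambda\langle u,\varphi\rangle_\mu=\langle f,\varphi\rangle+\langle w,\varphi\rangle_\mu,\quad\forall\varphi\in{\cal V}.
\end{equation}
We will see that it has a unique solution for every real $\lambda\neq0$. When $w=0$ we write $u=R(\lambda)f$.

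We first consider the non-trapping situation. Suppose that geodesics have no contact of infinite order with $\partial\Ob$, so that the generalized geodesic flow in $\R^n\setminus\Ob$ is well defined \cite{MS}, and that
\begin{equation}\label{nt}
\mbox{no generalized ray in $\R^n\setminus\Ob$ stays in $\overline\Omega$ for all positive times.}
\end{equation}
These rays are reflected by $\partial\Ob$ only. If $g$ is Euclidean and $\Ob$ is empty, (\ref{nt}) holds for every $\Omega$. Our main result is the following.

\begin{theorem}\label{T1}
Assume (\ref{doub}), (\ref{dim}) and (\ref{nt}). Then there are constants $C,p,\lambda_0>0$ such that, for real $|\lambda|\ge\lambda_0$, the solution of (\ref{imp}) satisfies
\begin{equation}\label{main}
\|\nabla u\|+|\lambda|\|u\|\le CM(\lambda)\|f\|+CM(\lambda)^{1/2}\|w\|_\mu,\qquad M(\lambda)=|\lambda|^\sigma(\log|\lambda|)^p.
\end{equation}
\end{theorem}

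The solutions of (\ref{wave}) are given by a contraction semigroup $e^{tA}$ on the energy space ${\cal H}$ (see Section 2).

\begin{corol}\label{C1}
Under the assumptions of Theorem \ref{T1}, for $(u_0,u_1)\in{\cal D}(A)$ and $t\ge2$ we have
\begin{equation}\label{decay}
\|\nabla u(t)\|+\|\partial_tu(t)\|\le C\rho(t)\|A(u_0,u_1)\|_{\cal H},
\end{equation}
where, with some $c>0$,
$$\rho(t)=\left\{\begin{array}{ll}t^{-1/\sigma}(\log t)^{(p+1)/\sigma}&\mbox{if }\sigma>0,\\[2pt]\exp\left(-ct^{1/(p+1)}\right)&\mbox{if }\sigma=0.\end{array}\right.$$
\end{corol}

For instance, in the Koch snowflake the energy of such solutions is $O(t^{-7.6})$.

When $\Gamma$ is smooth and $\mu$ is the surface measure, the decay is exponential by the theorem of Bardos, Lebeau and Rauch \cite{BLR}. Baskin, Spence and Wunsch \cite{BSW} derived from it the bound (\ref{main}) with $M=1$ in the Euclidean case. The microlocal approach to the related observability problem has been extended to $C^2$ boundaries in \cite{BDL}. For Lipschitz domains in Euclidean space, Rellich identities give $M=1$ if the domain is star-shaped with respect to a ball (see \cite{CF} and the discussion in \cite{BSW}). For general Lipschitz domains, bounds with a polynomial loss were obtained in \cite{EM} and \cite{S}, the latter with $M=|\lambda|$. All these arguments use the normal vector and the values of $\nabla u$ on the boundary. Neither is available in our setting.

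The absorption of sound by fractal walls has long been studied in physics \cite{SHR}. The impedance problem on boundaries of non-integer dimension is known to be well posed and has been used for shape optimization \cite{MNOR}. An elliptic theory of the Robin problem under (\ref{doub}) is developed in \cite{DDEMM}. Decay without a rate for measure-valued damping inside a smooth domain is proved in \cite{CST}. To our knowledge, no frequency-explicit bound for (\ref{imp}) and no decay rate for (\ref{wave}) were known for any fractal boundary.

We can also allow some trapping. Let $R_0(\lambda)$ be the outgoing Dirichlet resolvent of $-\Delta_g$ in $\R^n\setminus\overline\Ob$. We replace (\ref{nt}) by the following assumption.

\medskip
The convex hull of $\overline\Ob\cup{\rm supp}(g-g_{\rm eucl})$ is contained in $\Omega$, and there is $p_1\ge0$ such that, for every $\psi\in C_0^\infty(\R^n)$,
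\begin{equation}\label{trap}
\|\psi R_0(\lambda)\psi\|_{L^2\to L^2}\le C_\psi\lambda^{-1}(\log\lambda)^{p_1},\qquad\lambda\gg1.
\end{equation}

The bound (\ref{trap}) holds with $p_1=1$ whenever the cutoff resolvent continues analytically, with a polynomial bound, to a strip around the real axis at high frequency (see \cite{B2} and \cite[Theorem 3.2]{CV}). This covers unions of strictly convex bodies satisfying Ikawa's conditions \cite{I}.

\begin{theorem}\label{T2}
The estimates (\ref{main}) and (\ref{decay}) remain true if (\ref{nt}) is replaced by the assumption (\ref{trap}).
\end{theorem}

The power of $\lambda$ in (\ref{main}) cannot be lowered.

\begin{theorem}\label{T3}
For every $n\ge2$ and $\sigma>0$ there exist $\Omega$, $g$ and $\mu$ satisfying the assumptions of Theorem \ref{T1}, with $\Ob=\emptyset$, and a sequence $\lambda_\ell\to\infty$ such that
$$\|R(\lambda_\ell)\|_{L^2\to L^2}\ge c\lambda_\ell^{\sigma-1}.$$
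In this example (\ref{decay}) fails with $\rho(t)=t^{-\alpha}$ for every $\alpha>1/\sigma$.
\end{theorem}

The measure in this example is not Ahlfors regular. We do not know whether the exponent $d-n+1$ is optimal for the snowflake itself, nor whether the logarithms can be removed in this generality.

The main step of the proofs is Theorem \ref{T22} below. Cauchy data control a solution near the boundary only in a H\"older sense. However, the H\"older exponents compound each time the width of the boundary layer is divided by a fixed constant. After about $\log\log\lambda$ such steps below the wavelength, the estimate has become linear, at the cost of a power of $\log\lambda$. The energy in this thin layer then takes the place of the boundary terms in commutator identities. As in Cardoso and Vodev \cite{CV}, who treat smooth strictly convex boundaries, we reduce the resolvent bound to an estimate of the solution by its Cauchy data. In the trapping case we also follow their way of gluing an estimate near the boundary to the exterior cutoff resolvent.

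In Section 2 we deduce Theorem \ref{T1} and Corollary \ref{C1} from Theorem \ref{T22}, and in Section 3 we deduce Theorem \ref{T2}. Theorem \ref{T22} is proved in Section 4, and the example is constructed in Section 5.

\section{The non-trapping case}

By complex conjugation we may take $\lambda>0$. Let $u\in{\cal V}$, $f\in L^2(X)$ and $q\in L^2(\Gamma,\mu)$ satisfy
\begin{equation}\label{eq}
\langle\nabla u,\nabla\varphi\rangle-\lambda^2\langle u,\varphi\rangle=\langle f,\varphi\rangle+\langle q,\varphi\rangle_\mu,\qquad\forall\varphi\in{\cal V},
\end{equation}
so that $q=\partial_\nu u$. Set
$$E=\|\nabla u\|^2+\lambda^2\|u\|^2,\qquad{\cal B}=\lambda^\sigma\left(\lambda^2\|u\|_\mu^2+\|q\|_\mu^2\right),\qquad L=\log\lambda.$$
Taking $\varphi=u$ we get, for $\lambda\ge1$,
\begin{equation}\label{equi}
\left|\,\|\nabla u\|^2-\lambda^2\|u\|^2\right|\le\|f\|\|u\|+\lambda^{-1}{\cal B}.
\end{equation}
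Theorem \ref{T1} is a consequence of the following estimate, in which no boundary condition is imposed on $\Gamma$.

\begin{theorem}\label{T21}
Assume (\ref{doub}), (\ref{dim}) and (\ref{nt}). There are $C,p,\lambda_0>0$ such that for $\lambda\ge\lambda_0$ every solution of (\ref{eq}) satisfies
\begin{equation}\label{cauchy}
E\le C\|f\|^2+CL^p{\cal B}.
\end{equation}
\end{theorem}

Indeed, a solution of (\ref{imp}) satisfies (\ref{eq}) with $q=w-i\lambda u$. The imaginary part of (\ref{imp}) with $\varphi=u$ gives
\begin{equation}\label{im}
\lambda^2\|u\|_\mu^2\le2\lambda\|f\|\|u\|+\|w\|_\mu^2.
\end{equation}
Hence ${\cal B}\le C\lambda^\sigma(\|f\|E^{1/2}+\|w\|_\mu^2)$. Inserting this in (\ref{cauchy}) and using Young's inequality, we obtain (\ref{main}).

If $f=0$, $w=0$ and $\lambda>0$ is arbitrary, (\ref{im}) shows that $u|_\Gamma=0$ and $q=0$. Then $u=0$ near $\Gamma$ by Proposition \ref{P} below, and $u=0$ in $X$ by unique continuation. The Fredholm alternative now gives the unique solvability of (\ref{imp}).

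To prove Theorem \ref{T21}, put
$$\Omega_r=\{x\in\Omega:\dist(x,\Gamma)<r\},\qquad e(r)=\int_{\Omega_r}\left(|\nabla u|^2+r^{-2}|u|^2\right).$$
Distances and balls are Euclidean. The next result requires no dynamical assumption.

\begin{theorem}\label{T22}
Assume (\ref{doub}) and (\ref{dim}). There are $C,b,p_0,\lambda_0>0$ with the following property. For every $\lambda\ge\lambda_0$ there is $r=r(\lambda)\le\lambda^{-1}$, with $C^{-1}L^{-b}\le\lambda r\le CL^{-b}$, such that every solution of (\ref{eq}) satisfies
\begin{equation}\label{layer}
r^{-1}e(r)\le CL^{p_0}\left({\cal B}+\lambda^{-1}\|f\|^2+\lambda^{-1}E\right).
\end{equation}
\end{theorem}

With this $r$, choose $\chi\in C_0^\infty(\Omega)$ such that $0\le\chi\le1$, $\chi=1$ on $\Omega\setminus\Omega_{r/2}$ and $|\partial^\alpha\chi|\le C_\alpha r^{-|\alpha|}$. Extend $v=\chi u$ by zero to $Y=\R^n\setminus\overline\Ob$. Then $v\in H^2(Y)$, and
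\begin{equation}\label{cut}
(-\Delta_g-\lambda^2)v=\chi f+F,\qquad F=-[\Delta_g,\chi]u.
\end{equation}
The function $F$ vanishes outside $\Omega_{r/2}$, and
\begin{equation}\label{F}
\|F\|^2\le Cr^{-2}e(r),\qquad\int_{\Omega_r}\left(|\nabla v|^2+\lambda^2|v|^2+\lambda^2|u|^2\right)\le Ce(r).
\end{equation}

{\it Proof of Theorem \ref{T21}.} We argue by contradiction using semiclassical measures, as in \cite{L} and \cite{B1}. If (\ref{cauchy}) fails for every choice of $C,p,\lambda_0$, there is a sequence of solutions with $\lambda=h^{-1}\to\infty$ such that
$$E=1,\qquad\|f\|\to0,\qquad{\cal B}=O(L^{-N})\quad\forall N.$$
Theorem \ref{T22} then gives
\begin{equation}\label{small}
r^{-1}e(r)=O(L^{-N})\qquad\forall N.
\end{equation}
Put $V=\lambda v$ and $P=-h^2\Delta_g-1$, so that $PV=h(\chi f+F)$. By (\ref{equi}), (\ref{F}) and (\ref{small}), we have $\|V\|^2\to1/2$, and $\|h\nabla V\|$ is bounded. Moreover $V$ is supported in $\overline\Omega$, and
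\begin{equation}\label{PV}
\|PV\|\le Ch(1+r^{-1/2})=O(h^{1/3}).
\end{equation}
Along a subsequence, $V$ therefore has a semiclassical measure $m$ of total mass $1/2$, supported in $\{x\in\overline\Omega,\ |\xi|_g=1\}$. We refer to \cite{Z} for the semiclassical calculus used below.

We claim that $m$ is invariant under the geodesic flow in $T^*Y$, including above $\Gamma$. This does not follow from the standard theorem, since we do not know that $\|F\|$ tends to zero.

Let $a(x,\xi)$ be a polynomial in $\xi$ of degree $k$ with coefficients in $C_0^\infty(Y)$. Let $j\in C_0^\infty(B(0,1))$ have integral one, and let $J$ be the convolution with $\delta^{-n}j(x/\delta)$, where $\delta=r/2$. Define
$$Q=a(x,hD)J.$$
The symbol of $Q$ is $a(x,\xi)\hat j(\varepsilon\xi)$, where $\varepsilon=\delta/h$ is comparable to $L^{-b}$. The family $\hat j(\varepsilon\xi)$ is bounded in the symbol class $S^0$, and $\varepsilon^N\hat j(\varepsilon\xi)$ is bounded in $S^{-N}$ for every $N$. Hence the operators $Q$, $Q^*$ and $B=ih^{-1}[P,Q]$ have norms $O(\varepsilon^{-k-1})$ on $L^2$. Their symbols converge locally uniformly, with all derivatives, to $a$, $\bar a$ and $H_pa$ respectively. Here $H_p$ is the Hamilton field of $|\xi|_g^2-1$.

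Take $\phi\in C_0^\infty(Y)$ equal to one near the supports of the coefficients of $a$, and $\psi\in C_0^\infty(\R^n)$ equal to one on a large ball. By (\ref{PV}) and the ellipticity of $P$ at large $|\xi|$,
$$\|(1-\psi(hD))\phi V\|=O(h^{1/3}).$$
Since $h^{1/3}\varepsilon^{-k-1}\to0$, we may replace $V$ by $\psi(hD)\phi V$ when applying $Q$, $Q^*$ or $B$, with an error $o(1)$. It follows that
\begin{equation}\label{lim}
\|QV\|+\|Q^*V\|=O(1),\qquad\langle BV,V\rangle\to\int H_pa\,dm.
\end{equation}
On the other hand, $P$ is symmetric, so
$$-i\langle BV,V\rangle=\langle QV,\chi f+F\rangle-\langle\chi f+F,Q^*V\rangle.$$
The terms containing $f$ tend to zero by (\ref{lim}). The kernels of $Q$ and $Q^*$ are supported in $|x-y|\le\delta$ and bounded by $C\varepsilon^{-k}\delta^{-n}$. Thus
$$\|QV\|_{L^2(\Omega_{r/2})}+\|Q^*V\|_{L^2(\Omega_{r/2})}\le C\varepsilon^{-k}\|V\|_{L^2(\Omega_r)}\le C\varepsilon^{-k}e(r)^{1/2}.$$
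By (\ref{F}) the terms containing $F$ are $O(L^{bk}r^{-1}e(r))$, and they tend to zero by (\ref{small}). We conclude that $\int H_pa\,dm=0$. Since $m$ has compact support, polynomial approximation in $\xi$ extends this identity to all $a\in C_0^\infty(T^*Y)$. This proves the claim.

In a fixed neighbourhood of $\partial\Ob$ we have $PV=o(h)$ in $L^2$, and $V$ satisfies the Dirichlet condition. Under these conditions the support of $m$ is invariant in that neighbourhood under the generalized flow (see \cite{L}, \cite{BL}, \cite{B1}). Together with the claim, this shows that the support of $m$ is a union of complete generalized rays. These rays lie in $\overline\Omega$, so $m=0$ by (\ref{nt}). This contradicts the fact that $m$ has mass $1/2$.
\eproof

{\it Proof of Corollary \ref{C1}.} Let ${\cal H}={\cal V}\oplus L^2(X)$ with squared norm $\|\nabla u\|^2+\|v\|^2$, the first component being taken modulo constants if $\Ob=\emptyset$. A pair $(u,v)$ belongs to ${\cal D}(A)$, with $A(u,v)=(v,z)$, if $v\in{\cal V}$, $z\in L^2(X)$ and
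$$\langle\nabla u,\nabla\varphi\rangle+\langle v,\varphi\rangle_\mu=-\langle z,\varphi\rangle,\qquad\forall\varphi\in{\cal V}.$$
We have ${\rm Re}\,\langle A(u,v),(u,v)\rangle_{\cal H}=-\|v\|_\mu^2$, and $1-A$ is onto by the Lax--Milgram lemma. So $A$ generates a contraction semigroup. Its resolvent is compact, because the embedding and the trace are compact.

If $A(u,v)=0$, then $\nabla v=0$ and $v|_\Gamma=0$, so $(u,v)=0$ in ${\cal H}$. Nonzero imaginary eigenvalues are excluded by the uniqueness for (\ref{imp}). Hence $A$ has no spectrum on $i\R$.

Let $(i\lambda-A)(u,v)=(f_0,f_1)$ with $\lambda\ge\lambda_0$, and let $N$ be the norm of $(f_0,f_1)$ in ${\cal H}$. Choose representatives such that $\|f_0\|_{H^1}\le CN$ and $i\lambda u=v+f_0$. Then
$$a_\lambda(v,\varphi)=i\lambda\langle f_1,\varphi\rangle-\langle\nabla f_0,\nabla\varphi\rangle.$$
Put $z=R(\lambda)\bar v$. Since $a_\lambda(z,\bar v)=a_\lambda(v,\bar z)$, (\ref{main}) yields
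$$\|v\|^2=a_\lambda(v,\bar z)\le N(\lambda\|z\|+\|\nabla z\|)\le CNM(\lambda)\|v\|.$$
The dissipation identity gives $\|v\|_\mu^2\le N\|(u,v)\|_{\cal H}$. Taking $\varphi=u$ in the definition of $A$, we also get
$$\|\nabla u\|^2=\langle f_1-i\lambda v,u\rangle-\langle v,u\rangle_\mu\le C\left(\|v\|^2+\|v\|_\mu^2+N^2\right).$$
These three bounds show that $\|(i\lambda-A)^{-1}\|\le CM(\lambda)$.

We now use the theorem of Batty and Duyckaerts \cite{BD}. If a bounded semigroup satisfies $\|(i\lambda-A)^{-1}\|\le M(|\lambda|)$ for all real $\lambda$, with $M$ continuous and increasing, then for large $t$
$$\|e^{tA}A^{-1}\|\le\frac{C}{M_{\log}^{-1}(t/C)},\qquad M_{\log}(\lambda)=M(\lambda)\big(\log(1+M(\lambda))+\log(1+\lambda)\big).$$
In our case $M_{\log}(\lambda)$ is comparable to $\lambda^\sigma(\log\lambda)^{p+1}$ for large $\lambda$, which gives (\ref{decay}).
\eproof

\section{The trapping case}

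The deductions of (\ref{main}) and (\ref{decay}) in Section 2 are unchanged if $\|f\|^2$ in (\ref{cauchy}) carries a factor $L^p$. So Theorem \ref{T2} reduces to the following statement.

\begin{theorem}\label{T31}
Assume (\ref{doub}), (\ref{dim}) and (\ref{trap}). There are $C,p,\lambda_0>0$ such that for $\lambda\ge\lambda_0$ every solution of (\ref{eq}) satisfies $E\le CL^p(\|f\|^2+{\cal B})$.
\end{theorem}

{\it Proof.} Let ${\cal C}\subset\Omega$ be the convex hull in the assumption. There are $c>0$ and a smooth function $\gamma$ with positive definite Hessian such that $\gamma<0$ on ${\cal C}$ and $\{\gamma\le c\}$ is a compact subset of $\Omega$. For instance, mollify $\dist(x,{\cal C})$ at scale $\tau$ and add $\tau|x|^2-c$, with $\tau\ll c\ll1$.

Let $\beta$ be smooth, with $\beta=0$ on $(-\infty,0]$ and $\beta',\beta''>0$ on $(0,\infty)$. Put $\Phi=\beta(\gamma)$. The metric is Euclidean on the support of $\Phi$. The Hessian $\Phi''$ is non-negative, and it is positive definite where $\gamma>0$. For the function $v=\chi u$ of (\ref{cut}), integration by parts gives the classical Morawetz identity
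$${\rm Re}\,\langle\chi f+F,\,2\nabla\Phi\cdot\nabla v+(\Delta\Phi)v\rangle=2\int\Phi''(\nabla v,\nabla\bar v)-\frac12\int(\Delta^2\Phi)|v|^2.$$
Using (\ref{F}) we obtain
$$\int_{\gamma\ge c/4}|\nabla v|^2\le CS,\qquad S:=\|f\|E^{1/2}+\|f\|^2+r^{-1}e(r)+\lambda^{-2}E.$$
Now take the scalar product of (\ref{cut}) with $\zeta^2v$, where the smooth cutoff $\zeta$ equals one on $\{\gamma\ge c/2\}$ and vanishes on $\{\gamma\le c/4\}$. This gives
\begin{equation}\label{out}
\int_{\gamma\ge c/2}\left(|\nabla v|^2+\lambda^2|v|^2\right)\le CS.
\end{equation}

Let $\psi\in C_0^\infty(\{\gamma<c\})$ equal one on $\{\gamma\le c/2\}$. For large $\lambda$ we have $u=v$ on ${\rm supp}\,\psi$. The function $\psi u$ has compact support, so it is outgoing, and
$$\psi u=R_0(\lambda)\left(\psi f-[\Delta,\psi]u\right).$$
By (\ref{trap}) and (\ref{out}), $\lambda^2\|\psi u\|^2\le CL^{2p_1}S$. Together with (\ref{out}) and (\ref{F}), this gives $\lambda^2\|u\|^2\le CL^{2p_1}S$. From (\ref{equi}) and Theorem \ref{T22} we conclude that
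$$E\le CL^{2p_1}\left(\|f\|E^{1/2}+\|f\|^2\right)+CL^{2p_1+p_0}\left({\cal B}+\lambda^{-1}\|f\|^2+\lambda^{-1}E\right).$$
For large $\lambda$ the terms containing $E$ on the right can be absorbed.
\eproof

\section{Proof of Theorem \ref{T22}}

For a solution of (\ref{eq}) put
$$D(r)=r^2\|f\|^2+r^{-1-\sigma}\|u\|_\mu^2+r^{1-\sigma}\|q\|_\mu^2.$$
We will iterate the following inequality between two layers.

\begin{prop}\label{P}
There are $C,\kappa_0,r_*>0$ and $\theta\in(0,1)$ such that, for $\lambda>0$, $r\le r_*$ and $2\lambda r\le\kappa_0$,
\begin{equation}\label{two}
e(r)\le CD(r)^\theta\big(e(24r)+D(r)\big)^{1-\theta}.
\end{equation}
\end{prop}

Let us show that this implies Theorem \ref{T22}. We may assume $u\ne0$ and $\kappa_0\le1$. Set
$$r_j=24^{-j}\kappa_0\lambda^{-1},\qquad K=24^{1+\sigma},\qquad D_*=\lambda^{-1}\left({\cal B}+\lambda^{-1}\|f\|^2+\lambda^{-1}E\right).$$
Then $D(r_j)\le CK^jD_*$ and $e(r_0)\le CE\le C\lambda^2D_*$. By (\ref{two}), for large $\lambda$ the numbers
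$$y_j=1+\frac{e(r_j)}{K^jD_*}$$
satisfy $y_{j+1}\le C_0y_j^{1-\theta}$, with $C_0\ge1$ independent of $j$ and $\lambda$. Since $y_0\le C\lambda^2$, we get
$$y_j\le C_0^{1/\theta}(C\lambda^2)^{(1-\theta)^j}.$$
Take the least $j$ such that $(1-\theta)^j\le L^{-1}$. Then $y_j$ is bounded independently of $\lambda$. Also $24^j$ is comparable to $L^b$, with $b=\log24/|\log(1-\theta)|$. Hence $r=r_j$ has the required size, and
$$r^{-1}e(r)\le C(24K)^j\lambda D_*.$$
This is (\ref{layer}) with $p_0=(2+\sigma)b$.

To prove Proposition \ref{P} we need two standard facts. The first is that $\Gamma$ is porous: every cube contains a subcube of fixed relative size which misses $\Gamma$. Iterating this, we find $\alpha>0$ such that
\begin{equation}\label{vol}
|\Omega_\rho\cap B(x,r)|\le C(\rho/r)^\alpha r^n,\qquad x\in\Gamma,\quad0<\rho\le r\le1.
\end{equation}
The second is a Poincar\'e inequality of the kind used in \cite{DDEMM}. We include the short proof.

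\begin{lemma}\label{Lp}
There are $C,K_0\ge1$ such that, for $x\in\Gamma$, small $r$, $B=B(x,r)$, $B^*=B(x,K_0r)$ and $u\in H^1(\Omega)$,
\begin{align}
\int_{B\cap\Omega}|u|^2&\le Cr^2\int_{B^*\cap\Omega}|\nabla u|^2+\frac{Cr^n}{\mu(B)}\int_B|u|^2d\mu,\label{P1}\\
\frac{r^n}{\mu(B)}\int_B|u|^2d\mu&\le C\int_{B^*\cap\Omega}\left(r^2|\nabla u|^2+|u|^2\right).\label{P2}
\end{align}
\end{lemma}

{\it Proof.} By density we may take $u$ smooth. Let $c$ be its mean over a ball in $B\cap\Omega$ whose radius and distance to $\Gamma$ are comparable to $r$. Fix $y\in B\cap\overline\Omega$. The interior ball and Harnack chain conditions give a chain of overlapping balls in $B^*\cap\Omega$ leading from this ball to $y$. The chain has boundedly many balls of each dyadic size, and each ball lies within a fixed multiple of its radius from $y$. Summing the $L^1$ Poincar\'e inequalities along the chain gives
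$$|u(y)-c|\le C\int_{B^*\cap\Omega}|\nabla u(z)|\,|y-z|^{1-n}dz.$$
Fix $0<\tau<\min(2,s-n+2)$. By the Cauchy--Schwarz inequality,
$$|u(y)-c|^2\le Cr^\tau\int_{B^*\cap\Omega}|\nabla u(z)|^2|y-z|^{2-n-\tau}dz.$$
Let $m$ be either $\mu$ or the Lebesgue measure on $\Omega$. By (\ref{doub}) and a dyadic decomposition, $\int_B|y-z|^{2-n-\tau}dm(y)\le Cm(B)r^{2-n-\tau}$ for all $z$. Therefore
$$\frac1{m(B)}\int_B|u-c|^2dm\le Cr^{2-n}\int_{B^*\cap\Omega}|\nabla u|^2$$
for both measures. Since $|B\cap\Omega|$ is comparable to $r^n$, eliminating $c$ gives (\ref{P1}) and (\ref{P2}).
\eproof

{\it Proof of Proposition \ref{P}.} Fix $x\in\Gamma$ and put $\rho=2r$, with $r_*$ so small that $B(x,12\rho)$ does not meet $\overline\Ob$. Rescale $B(x,\rho)$ to the unit ball, and write $B_t=B(0,t)$. We keep the letters $u$, $\Omega$, $\Gamma$ for the rescaled objects. Let $\tilde\mu$ be the image of $\mu/\mu(B(x,\rho))$. For test functions supported in $B_{12}$, equation (\ref{eq}) becomes
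\begin{equation}\label{loc}
\int_\Omega\left(G\nabla u\cdot\nabla\bar\varphi-\kappa^2\omega u\bar\varphi\right)=\int_\Omega\omega\tilde f\bar\varphi+\int_\Gamma\tilde q\bar\varphi\,d\tilde\mu,
\end{equation}
where
$$\kappa=\lambda\rho\le\kappa_0,\qquad\tilde f=\rho^2f,\qquad\tilde q=\rho^{2-n}\mu(B(x,\rho))q.$$
The coefficients $\omega=\sqrt{\det g}$ and $G=\omega g^{-1}$ are uniformly smooth and positive. Denote by $\mathfrak b(u,\varphi)$ the left-hand side of (\ref{loc}) with $\Omega$ replaced by $B_{10}$, and let ${\cal L}=-{\rm div}\,G\nabla-\kappa^2\omega$. We choose $\kappa_0$ so small that $\mathfrak b$ is uniformly coercive on $H_0^1(B_{10})$. Set
$$I=\|u\|_{H^1(B_{12}\cap\Omega)},\qquad\varepsilon=\|\tilde f\|_{L^2(B_{12}\cap\Omega)}+\|u\|_{L^2(B_{12},\tilde\mu)}+\|\tilde q\|_{L^2(B_{12},\tilde\mu)}.$$
We will prove that
\begin{equation}\label{hol}
\|u\|_{H^1(B_1\cap\Omega)}\le C\varepsilon^\theta(I+\varepsilon)^{1-\theta}.
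\end{equation}
By homogeneity we may assume $I+\varepsilon=1$. We may also assume that $\varepsilon$ is small, since otherwise (\ref{hol}) is trivial. Below $\varepsilon$ is used only as an upper bound for the data, so the case $\varepsilon=0$ follows by a limit.

We first cut $u$ off near the boundary. Let $\eta>0$ be small and let $\Sigma=\Omega_{2\eta}\cap B_{10}$. The doubling property gives $N>0$ such that $\tilde\mu(B(y,\eta))\ge c\eta^N$ for $y\in\Gamma\cap B_{11}$. Cover $\Sigma$ by balls of radius $4\eta$ centred at $\eta$-separated points of $\Gamma$, and sum (\ref{P1}) over them. This gives
$$\|u\|_{L^2(\Sigma)}^2\le C\eta^2+C\eta^{-N}\varepsilon^2.$$
We choose $\eta=\varepsilon^{2/(N+2)}$, so that
\begin{equation}\label{thin}
\|u\|_{L^2(\Sigma)}\le C\eta.
\end{equation}
Let $\chi_\eta$ be a Lipschitz function with $0\le\chi_\eta\le1$ and $|\nabla\chi_\eta|\le\eta^{-1}$, vanishing outside $\Omega$ and on $\Omega_\eta$, and equal to one on $\Omega\setminus\Omega_{2\eta}$. Then $v=\chi_\eta u$ belongs to $H^1(B_{10})$. For $\varphi\in H_0^1(B_{10})$, equation (\ref{loc}) gives
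\begin{align*}
\mathfrak b(v,\varphi)={}&\int_\Sigma u\,G\nabla\chi_\eta\cdot\nabla\bar\varphi-\int_\Sigma(1-\chi_\eta)\left(G\nabla u\cdot\nabla\bar\varphi-\kappa^2\omega u\bar\varphi\right)\\
&+\int_\Omega\omega\tilde f\bar\varphi+\int_\Gamma\tilde q\bar\varphi\,d\tilde\mu.
\end{align*}
By (\ref{thin}) and the trace inequality (\ref{P2}),
$$|\mathfrak b(v,\varphi)|\le C\|\varphi\|_{H^1(\Sigma)}+C\varepsilon\|\varphi\|_{H^1(B_{10})}.$$
The Sobolev embedding gives $H^2(B_{10})\subset W^{1,t}(B_{10})$ for some $t>2$, and $|\Sigma|\le C\eta^\alpha$ by (\ref{vol}). By H\"older's inequality there is $\theta_1\in(0,1)$ such that
\begin{equation}\label{weak}
|\mathfrak b(v,\varphi)|\le C\varepsilon^{\theta_1}\|\varphi\|_{H^2(B_{10})},\qquad\varphi\in H^2(B_{10})\cap H_0^1(B_{10}).
\end{equation}

Next we correct $v$ to an exact solution in the whole ball. Let $z\in H_0^1(B_{10})$ satisfy $\mathfrak b(z,\varphi)=\mathfrak b(v,\varphi)$ for all $\varphi\in H_0^1(B_{10})$. Apply (\ref{weak}) to the solution $\varphi\in H_0^1(B_{10})$ of ${\cal L}\varphi=z$, which satisfies $\|\varphi\|_{H^2}\le C\|z\|_{L^2}$. Since $\mathfrak b(z,\varphi)=\|z\|_{L^2}^2$, we obtain
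$$\|z\|_{L^2(B_{10})}\le C\varepsilon^{\theta_1}.$$
The function $U=v-z$ solves ${\cal L}U=0$ in $B_{10}$, and $\|U\|_{L^2(B_{10})}\le C$. By the exterior ball condition, $B_1\setminus\overline\Omega$ contains a ball $B'$ of fixed radius. There $v=0$, so $\|U\|_{L^2(B')}\le C\varepsilon^{\theta_1}$.

We now apply the interior propagation of smallness for elliptic equations with Lipschitz leading coefficients and bounded potential, which is a consequence of the three-spheres inequality (see \cite{ARRV}). It gives $\theta_2\in(0,1)$ such that
$$\|U\|_{L^2(B_2)}\le C\|U\|_{L^2(B')}^{\theta_2}\|U\|_{L^2(B_{10})}^{1-\theta_2}\le C\varepsilon^{\theta_1\theta_2}.$$
In $\Omega$ we have $u=U+z+(1-\chi_\eta)u$. Hence, by (\ref{thin}),
$$\|u\|_{L^2(B_2\cap\Omega)}\le C\varepsilon^\theta,\qquad\theta=\min\left(\theta_1\theta_2,\frac2{N+2}\right).$$
Finally take $\varphi=\zeta^2u$ in (\ref{loc}), where $\zeta\in C_0^\infty(B_2)$ is real and equals one on $B_1$. This yields
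$$\|\nabla u\|_{L^2(B_1\cap\Omega)}^2\le C\|u\|_{L^2(B_2\cap\Omega)}^2+C\varepsilon^2,$$
and (\ref{hol}) follows.

We return to the original variables. After multiplication by $\rho^{n-2}$, the quantity $\varepsilon^2$ is at most a constant times
$$\rho^2\int_{B(x,12\rho)\cap\Omega}|f|^2+\int_{B(x,12\rho)}\left(\frac{\rho^{n-2}}{\mu(B(x,\rho))}|u|^2+\rho^{2-n}\mu(B(x,\rho))|q|^2\right)d\mu.$$
By (\ref{dim}), the two weights in the last integral are bounded by $C\rho^{-1-\sigma}$ and $C\rho^{1-\sigma}$ respectively. Let $x$ run over a maximal $r$-separated subset of $\Gamma$. The balls $B(x,\rho)$ cover $\Omega_r$, and the balls $B(x,12\rho)$ have bounded overlap and meet $\Omega$ inside $\Omega_{24r}$. Summing the squares of (\ref{hol}) and using H\"older's inequality for sums, we obtain (\ref{two}).
\eproof

\section{Proof of Theorem \ref{T3}}

We work on the round sphere $S^n\subset\R^{n+1}$, with coordinates $(x_0,y)$, where $y=(x',x_n)$ and $x'\in\R^{n-1}$. Let
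$$\Omega=\{x_n>0,\ |x'|<1/2\}.$$
Its closure is diffeomorphic to the product of a closed ball and a closed interval, so $\Omega$ is a Lipschitz domain, and in particular NTA. We transfer it to $\R^n$ by stereographic projection from the point $x_n=-1$, and change the metric away from $\overline\Omega$ to make it Euclidean near infinity.

A great circle contained in $\{x_n\ge0\}$ lies in $\{x_n=0\}$. It passes through a point with $x_0=0$, and there $|x'|=1$. Hence (\ref{nt}) holds.

The poles $x_0=\pm1$ belong to $\Gamma$. We take $d\mu=|y|^\sigma dS$, where $dS$ is the Riemannian surface measure. The measure $\mu(B(x,r))$ is comparable to $r^{n-1}(r+|y|)^\sigma$, so (\ref{doub}) and (\ref{dim}) hold, with $s=n-1$.

Let $\beta\in C^\infty(S^{n-1})$ be non-negative, non-zero, even in $\omega_n$, and supported in $\{|\omega'|\le1/4\}$. Put
$$u_\ell=\int_{S^{n-1}}(x_0+i\omega\cdot y)^\ell\beta(\omega)\,d\omega,\qquad\lambda_\ell^2=\ell(\ell+n-1).$$
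This is a spherical harmonic with eigenvalue $\lambda_\ell^2$. It is even in $x_n$, so its normal derivative vanishes on $\{x_n=0\}$.

On $\{|x'|\ge1/2\}$ we have $|x_0+i\omega\cdot y|\le1-c$ for $\omega\in{\rm supp}\,\beta$. Hence $u_\ell$ and $\nabla u_\ell$ are exponentially small there. The value of $u_\ell$ at the pole $x_0=1$ is $\int\beta>0$. Every spherical harmonic of degree $\ell$ satisfies $\|u\|_{L^\infty}\le C\ell^{(n-1)/2}\|u\|_{L^2(S^n)}$. Using also the symmetry in $x_n$, we deduce that for large $\ell$
\begin{equation}\label{low}
\|u_\ell\|_{L^2(\Omega)}^2\ge c\ell^{1-n}.
\end{equation}

On $\{x_n=0,\ y\neq0\}$ the variable $t=\omega\cdot y/|y|$ satisfies $|t|\le1/4$ on ${\rm supp}\,\beta$. Thus
$$u_\ell=\int(x_0+i|y|t)^\ell\beta_y(t)\,dt,$$
with $\beta_y$ bounded in $C_0^\infty(-1,1)$. Since $|x_0+i|y|t|\le1$, repeated integration by parts gives $|u_\ell|\le C_N(1+\ell|y|)^{-N}$ for every $N$. Combining this with (\ref{low}) and the exponential smallness above, we get
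$$\|u_\ell\|_\mu^2\le C\ell^{1-n-\sigma}\le C\lambda_\ell^{-\sigma}\|u_\ell\|^2.$$
Therefore $u=u_\ell$ solves (\ref{imp}) with $\lambda=\lambda_\ell$, $f=0$ and a datum $w$ such that
$$\|w\|_\mu^2\le C\lambda^{2-\sigma}\|u\|^2.$$

Let $z=R(\lambda)\bar u$. Then $\|u\|^2=a_\lambda(z,\bar u)=a_\lambda(u,\bar z)\le\|w\|_\mu\|z\|_\mu$. The imaginary part of the equation for $z$ gives $\lambda\|z\|_\mu^2\le\|R(\lambda)\|\|u\|^2$. Hence
$$\|u\|^2\le\lambda^{-1}\|R(\lambda)\|\|w\|_\mu^2\le C\lambda^{1-\sigma}\|R(\lambda)\|\|u\|^2,$$
which is the required lower bound.

The second component of $(i\lambda-A)^{-1}(0,f)$ is $i\lambda R(\lambda)f$, so $\|(i\lambda_\ell-A)^{-1}\|\ge c\lambda_\ell^\sigma$. On the other hand, a bound $\|e^{tA}A^{-1}\|=O(t^{-\alpha})$ implies $\|(i\lambda-A)^{-1}\|=O(|\lambda|^{1/\alpha})$ (see \cite{BD}). It is therefore impossible for $\alpha>1/\sigma$.
\eproof

\end{document}
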